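\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{claim*}{Claim}
\newtheorem*{mainThm}{Theorem \ref{theorem: main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{notation}[lemma]{Notation}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\dm}{d}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setcol}[2]{\{#1 : #2\}}
\newcommand{\strong}{\leqslant}
\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}

\title[A short proof of indifference to symmetry]{A short proof of indifference to symmetry in Hrushovski's ab initio construction}
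\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 3$ and $\mathfrak{g}\leq S_n$, let $\mathcal{M}_{\mathfrak{g}}$ be Hrushovski's non-collapsed generic structure for a $\mathfrak{g}$-invariant $n$-ary relation. Mermelstein proved that, for fixed $n$, these structures have isomorphic pregeometries and are isomorphic to proper definable reducts of one another. We give a short proof, in which the main step is a degree count and a single explicit configuration serves all arities.
\end{abstract}

\maketitle

\section{Introduction}

Hrushovski's counterexample \cite{Hns} to Zilber's trichotomy conjecture starts from the predimension ``number of points minus number of relations''. Amalgamating all finite structures on which this quantity is hereditarily non-negative gives the non-collapsed \emph{ab initio} structure, and the predimension determines a pregeometry on it.

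The construction involves two choices: the arity $n$ of the relation, and the group $\g\leq S_n$ up to which related tuples are counted. Evans and Ferreira \cite{EF1} showed that the pregeometry remembers the arity. As for the group, Hasson and Mermelstein \cite{HM13} showed that symmetrizing the ordered ternary structure yields the symmetric one, as a proper reduct with an isomorphic geometry. Mermelstein \cite{Mer} then proved that symmetry can also be \emph{removed} by passing to a reduct, which is considerably harder. This paper gives a simpler proof of his theorem.

\subsection{Results and method}
Fix $n\geq 3$, and write $\str{M}_{\g}$ for the generic structure associated to $\g\leq S_n$.

\begin{mainThm}[Mermelstein]
Let $\g$ and $\h$ be any subgroups of $S_n$. Then $\PG(\str{M}_{\g})\cong\PG(\str{M}_{\h})$, and $\str{M}_{\g}$ has a proper definable reduct isomorphic to $\str{M}_{\h}$.
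\end{mainThm}

As in \cite{Mer}, the reduct is defined without parameters, and the original relation cannot be recovered from it even with parameters.

We keep Mermelstein's idea for defining the reduct. One fixes a finite configuration $Q$ of predimension $-1$ over a distinguished $n$-tuple, and declares a tuple related when it carries a copy of $Q$ having small overlap with every other copy. The difficulty is to show that the predimension of the reduct is non-negative, since different copies may share edges. In \cite{Mer} this is done by removing such collisions one at a time, in a sequence of auxiliary structures, extending the outsourcing technique of \cite{HM13}. Each step requires an expendable edge, which is found by an iterated construction of minimal loops of copies. The configuration $Q$ is then built by induction on the arity.

Our proof differs in two main ways. First, the loops and the auxiliary structures are not needed. If all edges in a family of copies were shared, every point would have larger degree in the family than in any single copy, and a double count would give more edges than points (Lemma \ref{lemma: private}). So the copies can be listed with each contributing a new edge, and the predimension inequality follows by summation. Second, $Q$ is written down for all $n$ at once (Lemma \ref{lemma: existence}). This is possible because $Q$ need not be rigid, so we can raise the arity by adding the same $n-3$ points to every edge of a ternary example.

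We also pass from $\g$ to $\h$ in a single step, working inside $\str{M}_{\g}$, and we treat both directions of the back and forth for pregeometries by one formula. Lemma \ref{lemma: closure}, the gluing construction in Proposition \ref{prop: generic}, and the test for properness in Proposition \ref{prop: proper} are adapted from \cite{Mer}. They are proved here in full. We assume only the standard facts of Section \ref{section: general}, which set up the generic structures and their pregeometries. The theorem is proved in Section \ref{section: symmetry}.

\section{Generic structures given by a predimension}
\label{section: general}

A structure $\str{N}$ has universe $N$, and $\str{N}[X]$ is its substructure on $X\subseteq N$. In set-theoretic expressions, a tuple stands for its set of entries.

\begin{definition}
Let $\g\leq S_n$ act on $n$-tuples by permuting coordinates. A \emph{$\g$-structure} $\str{N}$ is a set with a $\g$-invariant relation consisting of $n$-tuples of distinct points. An \emph{edge} is a $\g$-orbit of related tuples, and its \emph{support} is their common set of entries. Distinct edges may have the same support. An edge \emph{lies in} $X$ if its support is contained in $X$. For finite $X\subseteq N$, put
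\[
\delta_{\str{N}}(X)=|X|-|\set{\text{edges lying in }X}|.
\]
A finite set $A\subseteq N$ is \emph{strong} in $\str{N}$, written $A\strong\str{N}$ or $\str{N}[A]\strong\str{N}$, if $\delta_{\str{N}}(X)\geq\delta_{\str{N}}(A)$ for all finite $X$ with $A\subseteq X\subseteq N$. Let $\str{C}_{\g}$ be the class of finite $\g$-structures in which $\emptyset$ is strong. If $\str{N}$ is finite or $\emptyset\strong\str{N}$, put
\[
\dm_{\str{N}}(X)=\min\setcol{\delta_{\str{N}}(Y)}{X\subseteq Y\subseteq N,\ Y\text{ finite}}.
\]
\end{definition}

For the following, see \cite{Hns}, \cite{BS}, or the summary in \cite[Section 2]{EF2}. The proofs use submodularity of $\delta$ and Fra\"iss\'e's argument, and are the same for every $\g$.

\begin{fact}
\label{fact: standard}
\leavevmode
\begin{enumerate}
\item
The relation $\strong$ is transitive. If $\emptyset\strong\str{N}$, every finite subset of $N$ is contained in a finite strong subset.
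\item
If $\emptyset\strong\str{N}$, then $\dm_{\str{N}}$ is the dimension function of a pregeometry $\PG(\str{N})$ on $N$. If moreover $\str{A}\strong\str{N}$, then $\dm_{\str{A}}$ is a restriction of $\dm_{\str{N}}$.
\item
If $\str{A}$ is strong in both $\str{B}_1,\str{B}_2\in\str{C}_{\g}$, then $\str{B}_1$ and $\str{B}_2$ are strong in their \emph{free amalgam} over $\str{A}$, that is, their disjoint union over $\str{A}$ with no further edges.
\item
Up to isomorphism, there is exactly one countable $\g$-structure $\str{M}_{\g}$ such that $\emptyset\strong\str{M}_{\g}$ and
\begin{itemize}
\item[$(*)$]
if $\str{A}\strong\str{M}_{\g}$ and $\str{A}\strong\str{B}\in\str{C}_{\g}$, then $\str{B}$ embeds in $\str{M}_{\g}$ over $A$ with strong image.
\end{itemize}
Isomorphisms between finite strong substructures of $\str{M}_{\g}$ extend to automorphisms of $\str{M}_{\g}$.
\end{enumerate}
\end{fact}

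\begin{definition}
A \emph{definable reduct} of $\str{N}$ is a structure on $N$ whose basic relations are definable in $\str{N}$. It is \emph{proper} if some basic relation of $\str{N}$ is not definable in it, parameters being allowed.
\end{definition}

Most of our counting involves supports only.

\begin{notation}
A \emph{hypergraph} is a finite set $S$ of $n$-element sets, called \emph{blocks}. Its vertex set is $V(S)=\bigcup S$, and $\deg_S(x)$ is the number of its blocks containing $x$. We say that $S$ \emph{lies in} $X$ if $V(S)\subseteq X$.
\end{notation}

\begin{observation}
\label{observation: count}
Let $A\strong\str{N}$, and let $T$ be a finite set of supports of edges of $\str{N}$, none contained in $A$. Then $|T|\leq|V(T)\setminus A|$, because $\delta_{\str{N}}(A\cup V(T))\geq\delta_{\str{N}}(A)$.
\end{observation}

\section{Changing the symmetry group}
\label{section: symmetry}

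\begin{theorem}
\label{theorem: main}
Let $\g$ and $\h$ be any subgroups of $S_n$. Then $\PG(\str{M}_{\g})\cong\PG(\str{M}_{\h})$, and $\str{M}_{\g}$ has a proper definable reduct isomorphic to $\str{M}_{\h}$.
\end{theorem}

Fix $\g$ and $\h$. The two assertions are proved independently.

\subsection{Pregeometries}

We use a back and forth as in \cite[Lemma 2.3]{EF2}. Following \cite{Mer}, we add one point per edge in order to separate edges with equal supports. The function $f$ below is modelled on the clique predimension of \cite{HM13,HM19}.

\begin{lemma}
\label{lemma: forth}
Suppose $\str{A}_1\in\str{C}_{\g}$ and $\str{A}_2\in\str{C}_{\h}$ have the same universe $A$ and the same dimension function $\dm$, and let $\str{A}_1\strong\str{B}\in\str{C}_{\g}$. Then there are $\str{D}_1\in\str{C}_{\g}$ and $\str{D}_2\in\str{C}_{\h}$, with the same universe and dimension function, such that $\str{B}\strong\str{D}_1$ and $\str{A}_2\strong\str{D}_2$.
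\end{lemma}

\begin{proof}
Let $r$ range over the edges of $\str{B}$ not lying in $A$. Let $K_r$ consist of the support of $r$ and a new point $p_r$, and let $D$ consist of $B$ and all the $p_r$. Define two structures on $D$:
\begin{itemize}
\item
$\str{D}_1$ has the edges of $\str{B}$ and, for each $r$, one $\g$-edge in $K_r$ through $p_r$.
\item
$\str{D}_2$ has the edges of $\str{A}_2$ and, for each $r$, two $\h$-edges in $K_r$ through $p_r$ with different supports.
\end{itemize}
Each $p_r$ is on just one edge of $\str{D}_1$, so $\str{B}\strong\str{D}_1\in\str{C}_{\g}$. For both $i=1,2$ we have $\str{D}_i[A]=\str{A}_i$, and the remaining edges of $\str{D}_i$ are partitioned into pairs, the $r$-th pair lying in $K_r$ and having two different supports. For $Y\subseteq D$ put
\[
f(Y)=\dm(Y\cap A)+|Y\setminus A|-\sum_r\max\set{0,\,|Y\cap K_r|-n+1}.
\]
The $r$-th summand is at least the number of edges of the $r$-th pair lying in $Y$, with equality if $|Y\cap K_r|\neq n$. Since also $\dm\leq\delta_{\str{A}_i}$, we have $f\leq\delta_{\str{D}_i}$.

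Given $X\subseteq D$, minimize $f$ over the supersets of $X$, and let $Y$ be a largest minimizer. Then $|Y\cap K_r|\neq n$ for every $r$, since otherwise adding the missing point of $K_r$ would not increase $f$. Next, choose $Y'$ with $Y\cap A\subseteq Y'\subseteq A$ and $\delta_{\str{A}_i}(Y')=\dm(Y\cap A)$. Then $\dm(Y')=\dm(Y\cap A)$, so $f(Y\cup Y')\leq f(Y)$, and therefore $Y'=Y\cap A$. These two facts give $f(Y)=\delta_{\str{D}_i}(Y)$. Hence $\dm_{\str{D}_i}(X)=f(Y)$ for both $i$, and $\dm_{\str{D}_1}=\dm_{\str{D}_2}$.

In particular $\dm_{\str{D}_2}(A)=\dm_{\str{D}_1}(A)=\dm(A)=\delta_{\str{A}_2}(A)$. Thus $\str{A}_2\strong\str{D}_2$, and so $\str{D}_2\in\str{C}_{\h}$.
\end{proof}

\begin{corollary}
\label{corollary: pregeometries}
$\PG(\str{M}_{\g})\cong\PG(\str{M}_{\h})$.
\end{corollary}

\begin{proof}
Consider the dimension-preserving bijections from a finite $A_1\strong\str{M}_{\g}$ to a finite $A_2\strong\str{M}_{\h}$. The empty map is one. Given such a map and $x\in M_{\g}$, choose a finite $\str{B}\strong\str{M}_{\g}$ containing $A_1$ and $x$. Identify $A_1$ with $A_2$ along the map and apply Lemma \ref{lemma: forth}. By $(*)$, embed $\str{D}_1$ in $\str{M}_{\g}$ over $B$ and $\str{D}_2$ in $\str{M}_{\h}$ over $A_2$, with strong images. This extends the map to one of the same kind defined at $x$. Exchanging $\g$ and $\h$ gives the back step.
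\end{proof}

\subsection{Definable reducts}

We first list what is required of the configuration $Q$. Condition (Q1) is the sparsity condition satisfied by the sturdy structures of \cite{Mer}, and (Q2) is a weakening of their rigidity. Condition (Q3) is what makes the degree count work.

\begin{definition}
A \emph{gadget} is a hypergraph $Q$ with a tuple $a$ of $n$ distinct vertices, its \emph{base}, such that $a$ is not a block and
\begin{enumerate}[(Q1)]
\item
$|V(Q)|=|Q|+n-1$, while $|V(S)|\geq|S|+n$ for all $S\subsetneq Q$ with $|S|\geq 2$;
\item
every automorphism of the hypergraph $Q$ fixes $a$ pointwise;
\item
every vertex has degree at least $2$, and every block $e$ satisfies
\[
\sum_{x\in e}\frac{1}{\deg_Q(x)+1}<1.
\]
\end{enumerate}
\end{definition}

A gadget is exhibited in Lemma \ref{lemma: existence}. Until then, $Q$ is any fixed gadget, with base $a$.

\begin{lemma}
\label{lemma: gadget}
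\leavevmode
\begin{enumerate}[(i)]
\item
Let $S\subsetneq Q$ and $V(S)\subseteq Y\subseteq V(Q)$. If $|S|\geq 2$ or $a\subseteq Y$, then $|Y|\geq|S|+n$. Equivalently, $|V(Q)\setminus Y|<|Q\setminus S|$.
\item
If $Q$ is partitioned into nonempty sets $S,S'$, and $V(S)\cap V(S')$ is contained in an $n$-element set $Y$, then $Y$ is a block of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $|S|\geq 2$ this is (Q1). For $|S|\leq 1$, use that $Y$ contains $a$ and that $a$ is not a block.

(ii) If both parts had at least two blocks, (Q1) would give
\[
|V(S)\cap V(S')|\geq(|S|+n)+(|S'|+n)-(|Q|+n-1)=n+1.
\]
So one part is a single block $e$. All degrees are at least $2$, so $e\subseteq V(S)\cap V(S')$, and $e=Y$.
\end{proof}

Write $\str{M}=\str{M}_{\g}$.

\begin{definition}
A \emph{copy} is a hypergraph $P\cong Q$ whose blocks are supports of edges of $\str{M}$. We allow further edges of $\str{M}$ to lie in $V(P)$. The \emph{base} of $P$ is the image of $a$ under an isomorphism $Q\to P$; it is well defined by (Q2). A \emph{witness} is a copy that shares at most one block with each other copy.

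Let $\Mhat$ be the $\h$-structure on $M$ whose edges are the $\h$-orbits of the bases of witnesses.
\end{definition}

Since $Q$ is finite, quantifier-free formulas express that a tuple enumerates a copy, that two enumerated copies are equal, and that they share two blocks. Hence $\Mhat$ is a definable reduct of $\str{M}$, given by an $\exists\forall$-formula without parameters.

\begin{lemma}
\label{lemma: closure}
If $A\strong\str{M}$ contains the base of a copy $P$, or two blocks of $P$, then $P$ lies in $A$.
\end{lemma}

\begin{proof}
Let $S$ be the set of blocks of $P$ contained in $A$. If $S\neq P$, then Lemma \ref{lemma: gadget}(i) with $Y=V(P)\cap A$ gives $|V(P)\setminus A|<|P\setminus S|$. This contradicts Observation \ref{observation: count} for $T=P\setminus S$.
\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{lemma: private}
Let $A\strong\str{M}$, and let $\mathcal{F}$ be a nonempty finite set of witnesses, none lying in $A$. Then some block not contained in $A$ belongs to exactly one member of $\mathcal{F}$.
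\end{lemma}

\begin{proof}
Let $T\neq\emptyset$ be the set of blocks of members of $\mathcal{F}$ that are not contained in $A$, and suppose each of them belongs to at least two members.

Let $P\in\mathcal{F}$ and $x\in V(P)\setminus A$. All blocks of $P$ through $x$ are in $T$. Pick one; it also belongs to some $P'\in\mathcal{F}$ other than $P$. By (Q3), $P'$ has a second block through $x$. That block is in $T$, and it is not in $P$ because $|P\cap P'|\leq 1$. Therefore
\[
\deg_T(x)\geq\deg_P(x)+1.
\]
Applying (Q3) to each $e\in T$, in a member of $\mathcal{F}$ to which it belongs, we obtain
\[
|V(T)\setminus A|=\sum_{e\in T}\ \sum_{x\in e\setminus A}\frac{1}{\deg_T(x)}<|T|.
\]
This contradicts Observation \ref{observation: count}.
\end{proof}

\begin{prop}
\label{prop: strong}
If $A\strong\str{M}$, then $A\strong\Mhat$. In particular, $\emptyset\strong\Mhat$.
\end{prop}

\begin{proof}
Let $X\supseteq A$ be finite, and let $m$ be the number of edges of $\Mhat$ lying in $X$ but not in $A$. We must show that $m\leq|X\setminus A|$.

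Choose a witness for each of these edges. The witnesses are distinct, their bases are contained in $X$, and none lies in $A$. Using Lemma \ref{lemma: private} to remove them one at a time, list them as $P_m,P_{m-1},\dots,P_1$, so that each $P_i$ has a block which is not contained in $A$ and belongs to no $P_j$ with $j<i$. Let $S_0$ be the set of supports of edges of $\str{M}[A]$, and for $0\leq i\leq m$ put
\[
S_i=S_0\cup P_1\cup\dots\cup P_i,\qquad X_i=X\cup V(S_i).
\]
For $i\geq 1$ we have $P_i\cap S_{i-1}\neq P_i$, and $X_{i-1}$ contains the base of $P_i$. So Lemma \ref{lemma: gadget}(i), with $S=P_i\cap S_{i-1}$ and $Y=V(P_i)\cap X_{i-1}$, gives
\[
|X_i\setminus X_{i-1}|+1\leq|S_i\setminus S_{i-1}|.
\]
Summing over $i$, and then using Observation \ref{observation: count},
\[
|X_m\setminus X|+m\leq|S_m\setminus S_0|\leq|X_m\setminus A|.
\]
Hence $m\leq|X\setminus A|$.
\end{proof}

\begin{prop}
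\label{prop: generic}
$\Mhat\cong\str{M}_{\h}$.
\end{prop}

\begin{proof}
As $\emptyset\strong\Mhat$, it remains to verify $(*)$. Let $\str{A}\strong\Mhat$ and $\str{A}\strong\str{B}\in\str{C}_{\h}$. We may assume $A\strong\str{M}$. Indeed, choose a finite $A'\strong\str{M}$ containing $A$. By Fact \ref{fact: standard}(3), it suffices to treat $\Mhat[A']$ and its free amalgam with $\str{B}$ over $\str{A}$, in place of $\str{A}$ and $\str{B}$.

Let $r$ range over the edges of $\str{B}$ not lying in $A$. Choose a tuple $a_r\in r$, and a hypergraph $P_r\cong Q$ with base $a_r$ whose other vertices form a set $W_r$ of new points, the sets $W_r$ being pairwise disjoint. Every block of $P_r$ meets $W_r$, since the base is not a block. Let $\str{E}$ be the $\g$-structure on $B\cup\bigcup_r W_r$ which has the edges of $\str{M}[A]$, one edge supported on each block of each $P_r$, and no other edges.

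We check that $A\strong\str{E}$. Let $A\subseteq X\subseteq E$, and let $S_r$ be the set of blocks of $P_r$ contained in $X$. If $S_r\neq P_r$, then $|S_r|\leq|X\cap W_r|$, by Lemma \ref{lemma: gadget}(i) with $Y=a_r\cup(X\cap W_r)$. If $S_r=P_r$, then $|S_r|=|X\cap W_r|+1$ and $r$ lies in $X\cap B$. Thus
\begin{align*}
\delta_{\str{E}}(X)-\delta_{\str{E}}(A)
&=|(X\cap B)\setminus A|+\sum_r\bigl(|X\cap W_r|-|S_r|\bigr)\\
&\geq\delta_{\str{B}}(X\cap B)-\delta_{\str{B}}(A)\geq 0.
\end{align*}
So $\str{M}[A]\strong\str{E}\in\str{C}_{\g}$. By $(*)$ for $\str{M}$, after renaming the points outside $A$ we have $\str{E}\strong\str{M}$.

\begin{claim*}
A copy $P$ lying in $E$ either lies in $A$ or is one of the $P_r$.
\end{claim*}

\begin{proof}[Proof of the claim]
If $P$ does not lie in $A$, it shares a block with some $P_r$. Suppose $P\neq P_r$. As $|P|=|P_r|$, both $P\cap P_r$ and $P\setminus P_r$ are nonempty. The blocks of $P\setminus P_r$ avoid $W_r$, so all vertices common to the two parts are in $a_r$. By Lemma \ref{lemma: gadget}(ii), $a_r$ is the support of an edge of $\str{E}$. But every edge of $\str{E}$ lying in $B$ lies in $A$, whereas $a_r\nsubseteq A$.
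\end{proof}

A copy sharing two blocks with $P_r$ lies in $E$ by Lemma \ref{lemma: closure}, and so equals $P_r$ by the claim. Hence $P_r$ is a witness, and $r$ is an edge of $\Mhat$. Conversely, a witness for an edge of $\Mhat[E]$ lies in $E$, again by Lemma \ref{lemma: closure}. By the claim, that edge lies in $A$ or is one of the edges $r$. Since $\Mhat[A]=\str{B}[A]$, the edges of $\Mhat[E]$ are exactly those of $\str{B}$. Together with Proposition \ref{prop: strong}, this gives $\str{B}\strong\Mhat[E]\strong\Mhat$.
\end{proof}

\begin{prop}
\label{prop: proper}
The reduct $\Mhat$ is proper.
\end{prop}

\begin{proof}
Suppose the relation of $\str{M}$ is definable in $\Mhat$ over a finite set $A$. We may assume $A\strong\str{M}$. By $(*)$, there is $\str{E}\strong\str{M}$ consisting of $\str{M}[A]$, further points $x_0,\dots,x_n$, and a single further edge, with support $\set{x_1,\dots,x_n}$. A copy has no vertex of degree less than $2$, so every copy lying in $E$ lies in $A$. By Lemma \ref{lemma: closure}, all edges of $\Mhat[E]$ lie in $A$.

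The transposition of $x_0$ and $x_1$ is therefore an automorphism of $\Mhat[E]$. Since $E\strong\Mhat\cong\str{M}_{\h}$, it extends to an automorphism of $\Mhat$. This automorphism fixes $A$ pointwise and does not preserve the relation of $\str{M}$, a contradiction.
\end{proof}

It remains to exhibit a gadget. Like the ternary example in \cite{Mer}, ours contains a path whose steps are joined alternately to two extra points.

\begin{lemma}
\label{lemma: existence}
A gadget exists for every $n\geq 3$.
\end{lemma}

\begin{proof}
Let $t=12n$. Take distinct points $u,v,b_1,\dots,b_t$ and a set $Z$ of $n-3$ further points, and put $b_{t+1}=b_1$. Let $Q=\set{e_1,\dots,e_t}$, where
\[
e_i=\set{b_i,b_{i+1},c_i}\cup Z,\qquad
c_i=\begin{cases}
u&\text{if $i<t$ is odd,}\\
v&\text{if $i<t$ is even,}\\
b_3&\text{if $i=t$.}
\end{cases}
\]
Let $a=(b_1,\dots,b_n)$. This is not a block, as every block contains $u$, $v$ or $b_t$. The vertex $b_3$ has degree $3$ and the other $b_i$ have degree $2$. The vertices $u,v$ have degree greater than $3$, and those in $Z$ have degree $t$.

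(Q1) There are $t+n-1$ vertices. Let $S\subsetneq Q$ with $|S|\geq 2$. The pairs $\set{b_i,b_{i+1}}$ with $e_i\in S$ form $k\geq 1$ vertex-disjoint paths in the cycle $b_1\dots b_t$. These paths and $Z$ account for $|S|+k+n-3$ vertices of $S$. In addition, $V(S)$ contains $u$ or $v$. So $|V(S)|\geq|S|+n$ if $k\geq 2$, or if $V(S)$ contains both $u$ and $v$. In the remaining case there is a single path, and $S$ contains no pair $e_i,e_{i+1}$ with $1\leq i\leq t-2$. Hence $e_t\in S\subseteq\set{e_{t-1},e_t,e_1}$. Then $b_3$ is in $V(S)$ and is not on the path, and again $|V(S)|\geq|S|+n$.

(Q2) By the degrees, an automorphism preserves $\set{b_1,\dots,b_t}$ and fixes $b_3$. The blocks meeting this set in exactly two points trace out the path $b_1\dots b_t$, so the automorphism either fixes this path pointwise or reverses it. Reversal would move $b_3$.

(Q3) All degrees are at least $2$, and each $c_i$ has degree at least $3$. So the sum for $e_i$ is at most
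\[
\frac13+\frac13+\frac14+\frac{n-3}{12n+1}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
The pregeometries are isomorphic by Corollary \ref{corollary: pregeometries}. Form $\Mhat$ from $\str{M}_{\g}$ using the gadget of Lemma \ref{lemma: existence}. This definable reduct is isomorphic to $\str{M}_{\h}$ by Proposition \ref{prop: generic}, and proper by Proposition \ref{prop: proper}.
\end{proof}

Iterating the case $\h=\g$ recovers the chain of reducts found in \cite{Mer}.

\begin{corollary}
Each $\str{M}_{\g}$ is the first term of an infinite sequence of structures isomorphic to it, in which every later term is a proper definable reduct of the preceding one. \qed
\end{corollary}

\end{document}
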